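# Dark matter and the survival of a raw lepton asymmetry in gauged $B-L$ symmetric models

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the lightest right handed neutrino $N_1$ is the dark matter, a raw $B-L$ asymmetry must survive the wash out by $N_2$ and $N_3$, whose couplings are tied to oscillation data. We bound the surviving fraction, for all Yukawa couplings, by $\exp(-\pi w/4m_*)$, where $w$ is an explicit function of the light neutrino mass matrix. For generic mass matrices the exponent is asymptotically optimal to about 7%. For normal ordering more than $0.18\%$ can survive, whatever the CP phases. For inverted ordering more than $1.1\%$ can survive with both $N_2$ and $N_3$ above a TeV, at a point where the flavour diagonal equations allow less than $4\times10^{-8}$. These results are compatible with a 100 GeV dark matter neutrino of the observed density.

## I. Introduction

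Oscillation experiments show that at least two neutrinos are massive. The seesaw mechanism [1] explains their small masses by heavy Majorana neutrinos, three of which are natural if $B-L$ is gauged. Sphalerons convert a $B-L$ asymmetry into baryons [2], and the observed baryon density requires
$$n_{B-L}/s\simeq 2.5\times10^{-10}.\tag{1}$$

Sahu and Yajnik [3] proposed that a raw asymmetry of $10^{-10}$ to $10^{-4}$ is produced when $B-L$ breaks [4]. They argued that a 100 GeV $N_1$ preserves it and is also the cold dark matter. Only the wash out by $N_1$ was considered. But a stable $N_1$ leaves the neutrino masses to $N_2$ and $N_3$, and in the one flavour approximation these suppress the asymmetry by $10^{-28}$ or more. The relic density of ref. [3] also needs correction (Sec. V).

Viable ways of producing $N_1$ have since been found [5, 6], and the flavoured wash out of a pre-existing asymmetry has been studied in refs. [7–10]. The work closest to ours is that of Blanchet, Chacko and Mohapatra [7], who required a surviving fraction of $10^{-6}$. They concluded that a normal spectrum needs a right handed neutrino coupled weakly to electrons, and that an inverted spectrum needs one lighter than about 1 TeV.

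Shindou and Yamashita [11] showed that spectator processes can move an asymmetry, with reversed sign, into the flavour least affected by a given heavy neutrino. This effect was developed for $N_2$ leptogenesis in ref. [12], and its bearing on a pre-existing asymmetry in $SO(10)$ inspired models was examined in ref. [13].

We use their transfer mechanism to answer a question which, to our knowledge, has remained open: how much can survive, given the light neutrino mass matrix? We optimize over all Yukawa couplings, keeping the flavour coupling to all orders. The answer involves the off-diagonal entries of the mass matrix, and it shows that the 1 TeV limit for inverted spectra can be evaded.

Sec. II sets up the Boltzmann equations. Sec. III derives the bound and proves that it is nearly optimal. Sec. IV constructs couplings for which the asymmetry survives. Sec. V treats the dark matter, and Sec. VI concludes.

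## II. Leptogenesis with a stable right handed neutrino

### A. The model

We add to the standard model a $U(1)_{B-L}$ gauge field, three right handed neutrinos and a scalar $\Phi$ with $B-L=2$. A parity under which only $N_1$ is odd makes it stable [5].

With $d_{\alpha I}=(m_D)_{\alpha I}/\sqrt{M_I}$ for $I=2,3$, the light mass matrix is, up to a sign,
$$m_{\alpha\beta}=d_{\alpha2}d_{\beta2}+d_{\alpha3}d_{\beta3}.\tag{2}$$
It has rank two. All solutions of (2) for a given $m$ are related by $d\to d\,\Omega$, where $\Omega$ is a rotation through a complex angle $\omega$, possibly with a reflection [14]. Reflections only change signs and will be ignored. If $U_{\alpha0}$ is the column of the mixing matrix belonging to the massless neutrino, then
$$\sum_\alpha U_{\alpha0}^*\,d_{\alpha I}=0.\tag{3}$$
The data give $U_{\alpha0}\neq0$ for every $\alpha$.

### B. The Boltzmann equations

We consider the least favourable case, in which the raw asymmetry is present before $N_3$ starts to act. We take $M_2<M_3$, with $M_2\gtrsim1.5$ TeV and $M_3$ at most a few tens of TeV. Sphalerons and all standard model Yukawa interactions are then in equilibrium during the wash out. Nearly degenerate pairs, for which interference suppresses the wash out [15], are excluded.

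Define
$$P_\alpha=\kappa|d_{\alpha2}|^2,\qquad Q_\alpha=\kappa|d_{\alpha3}|^2,\qquad \kappa=\frac{3\pi}{4m_*}=2.202\ {\rm meV}^{-1},\tag{4}$$
where $m_*=1.07$ meV. Let $Y_\alpha$ be the comoving density of $B/3-L_\alpha$. The standard equations for wash out by inverse decays [11, 16] are
$$\dot Y_\alpha=-\dot u_\alpha\,x_\alpha,\qquad x=CY,\qquad u_\alpha=P_\alpha F_2+Q_\alpha F_3,\tag{5}$$
$$F_I=F(M_I/T),\qquad F(z)=\frac{2}{3\pi}\int_0^z y^3K_1(y)\,dy .\tag{6}$$
Each $F_I$ rises from 0 to 1, and $F_2\le F_3$. We omit the CP violating source, which contributes less than about $10^{-13}$ at the points constructed below.

The vector $x_\alpha$ is proportional to $-(\mu_{\ell_\alpha}+\mu_H)$. Put $\bar\mu=\sum_\alpha\mu_{\ell_\alpha}$. Chemical equilibrium and hypercharge neutrality give $\mu_H=4\bar\mu/21$. In units of $T^2/6$ they also give $B/3-L_\alpha=-3\mu_{\ell_\alpha}-16\bar\mu/63$. Inverting this yields the known matrix
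$$C_{\alpha\beta}=a\,\delta_{\alpha\beta}+b,\qquad a=\frac13,\qquad b=\frac{20}{711}.\tag{7}$$
Its eigenvalues are $a$, $a$ and $\lambda\equiv a+3b$. All inequalities in Secs. III and IV are statements about eqs. (5)–(7).

We take the raw asymmetry to be flavour blind and normalize it to $Y(0)=\mathbf 1=(1,1,1)$. With $\Sigma=\sum_\alpha Y_\alpha$, the surviving fraction is $R=\Sigma(\infty)/3$.

We use the scalar product $\langle v,v'\rangle=v^TCv'$ and its norm $\|v\|$. The Euclidean norm is written $|v|$. If $g_\alpha$ is a column of $C^{-1}$, then
$$\langle\mathbf 1,Y\rangle=\lambda\Sigma,\qquad \|\mathbf 1\|^2=3\lambda,\qquad \langle g_\alpha,Y\rangle=Y_\alpha,\qquad \|g_\alpha\|^2=\frac{277}{99}.\tag{8}$$

## III. Constraint on the light neutrino mass matrix

### A. Upper bound on the surviving asymmetry

Let $u_0=P_{\min}F_2+Q_{\min}F_3$, where the minima are over flavours. Since $C^2\ge aC$,
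$$\frac{d}{dt}\|Y\|^2=-2\sum_\alpha\dot u_\alpha x_\alpha^2\le-2a\,\dot u_0\|Y\|^2 .$$
With (8) this gives
$$\|Y\|\le\sqrt{3\lambda}\,e^{-au_0},\qquad |\Sigma|\le3e^{-au_0}.\tag{9}$$
The two minima in $u_0$ may occur in different flavours. We therefore need
$$w_{\alpha\beta}=\min_\omega\left(|d_{\alpha2}|^2+|d_{\beta3}|^2\right)$$
for every pair $\alpha,\beta$.

Suppose $p=|m_{\alpha\alpha}|$ and $q=|m_{\beta\beta}|$ are nonzero, and write
$$(d_{\alpha2},d_{\alpha3})=\sqrt{m_{\alpha\alpha}}\,(\sin\xi,\cos\xi),\qquad (d_{\beta2},d_{\beta3})=\sqrt{m_{\beta\beta}}\,(\cos\eta,\sin\eta).$$
A rotation shifts $\xi$ by an arbitrary complex amount and leaves $\xi+\eta\equiv\chi+i\psi$ fixed. Eq. (2) gives $m_{\alpha\beta}^2=m_{\alpha\alpha}m_{\beta\beta}\sin^2(\xi+\eta)$. With $\Delta_{\alpha\beta}=m_{\alpha\alpha}m_{\beta\beta}-m_{\alpha\beta}^2$ it follows that
$$pq\cosh2\psi=|\Delta_{\alpha\beta}|+|m_{\alpha\beta}|^2,\qquad pq\cos2\chi=|\Delta_{\alpha\beta}|-|m_{\alpha\beta}|^2 .$$

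We must minimize $p|\sin\xi|^2+q|\sin\eta|^2$. Because $2|\sin\xi|^2=\cosh(2\,{\rm Im}\,\xi)-\cos(2\,{\rm Re}\,\xi)$, the real and imaginary parts can be optimized separately:
$$\min_y\,[p\cosh2y+q\cosh2(\psi-y)]=\sqrt{p^2+q^2+2pq\cosh2\psi},$$
$$\max_y\,[p\cos2y+q\cos2(\chi-y)]=\sqrt{p^2+q^2+2pq\cos2\chi}.$$
Half the difference is
$$w_{\alpha\beta}=\frac12\left(S_{\alpha\beta}-\sqrt{S_{\alpha\beta}^2-4|m_{\alpha\beta}|^2}\right),\qquad S_{\alpha\beta}^2=p^2+q^2+2|m_{\alpha\beta}|^2+2|\Delta_{\alpha\beta}|.\tag{10}$$
Here $S_{\alpha\beta}$ is the sum of the singular values of the $\alpha\beta$ block of $m$. For $\alpha=\beta$ we recover the elementary result $w_{\alpha\alpha}=|m_{\alpha\alpha}|$.

Combining (9) and (10), for all Yukawa couplings and all $M_2$, $M_3$,
$$\boxed{\;|R|\le\exp\left(-\frac{\pi}{4}\,\frac{w}{m_*}\right),\qquad w=\min_{\alpha,\beta}w_{\alpha\beta}.\;}\tag{11}$$
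If a diagonal entry of $m$ vanishes, then $w=0$ and (11) holds trivially. For a raw asymmetry of arbitrary flavour composition, the same proof gives $|\Sigma(\infty)|\le\sqrt3\,|Y(0)|\,e^{-\pi w/4m_*}$.

A flavour diagonal treatment is controlled by the smallest $|m_{\alpha\alpha}|$. In contrast, $w$ vanishes whenever any entry of $m$ vanishes. For a small off-diagonal entry, $w_{\alpha\beta}\simeq|m_{\alpha\beta}|^2/(p+q)$.

### B. The exponent is nearly optimal

We now show that $w$ is the correct measure of the wash out. Assume that no entry of $m$ vanishes and that some row of $m$ has three distinct moduli.

For $M_3/M_2\to\infty$ the two stages separate. Regard $P$ and $Q$ as diagonal matrices. Then $PC$ and $QC$ are self-adjoint and nonnegative with respect to $\langle\,,\rangle$, and
$$R=\frac{\langle e^{-PC}\mathbf 1,\,e^{-QC}\mathbf 1\rangle}{3\lambda}.\tag{12}$$
Let $\ell_P,\ell_Q$ be their lowest eigenvalues and $\Pi_P,\Pi_Q$ the corresponding projectors. Using $g_\alpha$ as trial vectors,
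$$\ell_P+\ell_Q\le\frac{99}{277}\,(P_{\min}+Q_{\min}).\tag{13}$$

For $\kappa\to\infty$ at fixed $\omega$, the leading term of (12) is $\Psi(\omega)e^{-\ell_P-\ell_Q}$. The coefficient $\Psi=\langle\Pi_P\mathbf 1,\Pi_Q\mathbf 1\rangle/3\lambda$ is independent of $\kappa$. We claim that it is nonzero on a dense set of $\omega$.

An eigenvector $v$ of $PC$, with eigenvalue $\ell$ and component sum $\Sigma_v$, obeys
$$(aP_\gamma-\ell)\,v_\gamma=-bP_\gamma\Sigma_v.\tag{14}$$
A degenerate eigenspace contains a nonzero vector with $\Sigma_v=0$, so $\ell=aP_\gamma$ for two flavours. If $\ell=0$, eq. (3) makes a whole column of $d$ vanish, which contradicts rank two. If $\ell\ne0$, eq. (14) forces $\Sigma_v=0$ on the whole eigenspace, and all three $P_\gamma$ are equal. By the triangle relation (3), this happens for at most two directions of the column, and hence for isolated $\omega$.

The same holds for $Q$. Thus $\Psi$ is real analytic on the complex plane minus a discrete set, which is connected.

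It remains to find one point where $\Psi\neq0$. Let $\alpha$ be the row with distinct moduli and choose $d_{\alpha2}=0$. Then $\Pi_P$ projects on $g_\alpha$, and the $Q_\gamma\propto|m_{\alpha\gamma}|^2$ are positive and distinct. We have $\Psi\propto v_\alpha\Sigma_v$, where $v$ is the lowest eigenvector of $QC$. By the analogue of (14), neither factor vanishes. This proves the claim.

We may therefore take $\omega$ arbitrarily close to the minimizer of Sec. III A while keeping $\Psi\ne0$. Writing $R_{\max}=\sup_\omega|R|$, eqs. (11) and (13) give
$$\frac13\le\liminf_{\kappa\to\infty}\frac{\ln(1/R_{\max})}{\kappa w}\le\limsup_{\kappa\to\infty}\frac{\ln(1/R_{\max})}{\kappa w}\le\frac{99}{277}.\tag{15}$$
The two constants differ by a factor $297/277\simeq1.07$.

## IV. Surviving asymmetry for TeV scale $N_2$ and $N_3$

Eq. (15) is asymptotic. We now derive lower bounds on $|R|$ at the physical $\kappa$. We use the best fit values of ref. [17], including the atmospheric data tables:

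| Ordering | $s_{12}^2$ | $s_{23}^2$ | $s_{13}^2$ | nonzero masses (meV) |
|---|---|---|---|---|
| normal | 0.308 | 0.470 | 0.02215 | 8.654, 50.13 |
| inverted | 0.308 | 0.550 | 0.02231 | 49.08, 49.84 |

The Dirac phase $\delta$ is left arbitrary throughout.

### A. Reduction to the electron flavour

Suppose $P_e<P_\perp\equiv\min(P_\mu,P_\tau)$, and put $k=a(P_\perp-P_e)$. Define $n_\gamma=Y_\gamma+\epsilon Y_e$ for $\gamma=\mu,\tau$, where $\epsilon=b/(a+2b)=20/277$. If $C_2$ is the $\mu\tau$ block of $C$, then
$$\Sigma=\tfrac{237}{277}Y_e+n_\mu+n_\tau,\qquad \dot n=-{\rm diag}(\dot u_\mu,\dot u_\tau)\,C_2n+\epsilon\dot Y_e\,(1,1)^T .$$

The norm $\rho=[2n^TC_2n/(a+2b)]^{1/2}$ bounds $|n_\mu+n_\tau|$, and initially $\rho=2(1+\epsilon)<2.15$. The argument leading to (9) gives
$$\dot\rho\le-a(P_\perp\dot F_2+Q_{\min}\dot F_3)\,\rho+2\epsilon|x_e|\,\dot u_e .$$
By (9), $2\epsilon|x_e|\le2\epsilon\sqrt{a+b}\,\|Y\|<0.098\,e^{-au_0}$. Integrating,
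$$\left|3R-\tfrac{237}{277}Y_e(\infty)\right|\le e^{-a(P_e+Q_{\min})}\left[2.15\,e^{-k}+0.098\int e^{-k(1-F_2)}du_e\right].\tag{16}$$
We shall also use the integrated form of (5),
$$Y_\alpha(t)=e^{-au_\alpha(t)}\left[1-b\int_0^t e^{au_\alpha}\,\Sigma\,du_\alpha\right].\tag{17}$$

A useful choice of couplings is $d_{e2}=0$, which is available whenever $m_{ee}\ne0$. If $m',m''$ are the two nonzero masses, eq. (2) and unitarity then give
$$P_e=0,\qquad P_\mu=\frac{\kappa m'm''|U_{\tau0}|^2}{|m_{ee}|},\qquad P_\tau=\frac{\kappa m'm''|U_{\mu0}|^2}{|m_{ee}|},\qquad Q_\gamma=\frac{\kappa|m_{e\gamma}|^2}{|m_{ee}|}.\tag{18}$$

### B. Normal ordering

Put $u=P_e+Q_e$ and $h=a(Q_e-Q_{\min})$, so that $a(u_e-u_0)=hF_3$. We insert (9) in (17) to bound $Y_e$ from below. Since $F_2\le F_3$, the integral in (16) is at most $u/k$. Therefore, for every mass ratio,
$$3R\ge e^{-au}\left\{\frac{237}{277}\left[1-3b\left(P_ee^h+Q_e\frac{e^h-1}{h}\right)\right]-e^h\left(\frac{0.098\,u}{k}+2.15\,e^{-k}\right)\right\}.\tag{19}$$

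First choose $d_{\alpha2}=\sqrt{m_3}\,U_{\alpha3}$ and $d_{\alpha3}=\sqrt{m_2}\,U_{\alpha2}$. Then $P_e=2.445$, $Q_e=5.74$ and $k>16$. For every $\delta$, both $|U_{\mu2}|^2$ and $|U_{\tau2}|^2$ exceed $0.26$, so $h<0.264$. Eq. (19) yields
$$R>1.8\times10^{-3}\qquad\text{for all Dirac and Majorana phases.}\tag{20}$$

More survives when $|m_{ee}|$ takes its smallest value, $1.50$ meV. The triangle inequality gives $|m_{e\mu}|>1.9$ meV and $|m_{e\tau}|>2.3$ meV. The choice (18) then has $h=0$, $u=3.29$ and $k>17$, and (19) gives $R>0.06$.

### C. Inverted ordering

Write $m=V\hat mV^T$, where $\hat m$ is ${\rm diag}(m_1,m_2e^{2i\sigma})$ rotated by $\theta_{12}$. The rows of $V$ are
$$(c_{13},\,0),\qquad(-s_{23}s_{13}e^{i\delta},\,c_{23}),\qquad(-c_{23}s_{13}e^{i\delta},\,-s_{23}).$$
The kinematic mass $m_{\nu_e}$, defined by $m_{\nu_e}^2=\sum_\gamma|m_{e\gamma}|^2$, is $48.76$ meV for all phases.

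**Largest $|m_{ee}|$.** For $\sigma=0$ we have $|m_{ee}|=48.22$ meV, and every diagonal entry of $m$ exceeds $21.6$ meV in modulus. If the off-diagonal part of $C$ is dropped, then for any Yukawa couplings
$$R_{\rm diag}\le e^{-(a+b)\kappa\,(21.6\,{\rm meV})}<4\times10^{-8}.\tag{21}$$

Now keep the full $C$, choose (18), and let $M_3\ge20M_2$. Independently of $\delta$,
$$Q_e=106.2,\qquad Q_\mu+Q_\tau=2.43,\qquad P_\mu+P_\tau=109.2,\qquad k>16.3 .$$
Thus $N_3$ spares $\mu$ and $\tau$, while $N_2$ spares $e$.

Let $Z=Y_\mu+Y_\tau$ and $G(t)=\exp[-(a+b)Q_e(1-F_3)]$. The electron equation integrates to
$$Y_e(\infty)=G(0)-\frac{20}{257}\int Z\,dG,\qquad G(0)<10^{-16}.\tag{22}$$
We split the integral at the time $t_c$ when $M_3/T=14$. The standard bounds $zK_1(z)\le1$ and $K_1(z)\le\sqrt{\pi/2z}\,e^{-z}(1+3/8z)$ give
$$F_2(t_c)\le F(0.7)<0.0243,\qquad 1-F_3(t_c)<2.1\times10^{-4}.$$
Hence $1-G(t_c)<0.0081$.

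Before $t_c$ we have $u_\mu+u_\tau<5.1$. Using $\Sigma\le3$ in (17), and the convexity of the exponential,
$$Z\ge2\left[\left(1+\frac{3b}{a}\right)e^{-5.1a/2}-\frac{3b}{a}\right]>0.56 .$$
After $t_c$ we use $|Z|\le\sqrt{2/a}\,\|Y\|<3$. Eq. (22) then gives
$$Y_e(\infty)<10^{-16}-\frac{20}{257}\,(0.56\times0.9919-3\times0.0081)<-0.0413 .$$

Splitting the integral in (16) at the same time bounds its right hand side by $12.6\,e^{-0.975k}+0.098\,Q_e(2.1\times10^{-4})<0.0022$. We conclude that
$$\boxed{\;R<-0.011\qquad(\sigma=0,\ \text{any }\delta,\ M_3\ge20M_2).\;}\tag{23}$$
In magnitude this exceeds (21) by more than five orders. The asymmetry passes the $N_3$ stage in $\mu$ and $\tau$, which induce an electron asymmetry of opposite sign. That asymmetry is untouched by $N_2$. No right handed neutrino needs to be lighter than a TeV.

**A range of $|m_{ee}|$.** The Majorana phase need not vanish. Keep (18) and let $M_3/M_2\to\infty$. During the first stage $Y=e^{-sQC}\mathbf 1$, with $s=F_3$. By the spectral theorem, $\Sigma=\langle\mathbf 1,Y\rangle/\lambda$ is positive and decreasing.

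Let $\beta$ be the flavour with $Q_\beta=Q_{\min}$. For any $\gamma$,
$$\frac{d}{ds}(Y_\beta-Y_\gamma)=(Q_\gamma-Q_\beta)\,x_\beta-aQ_\gamma(Y_\beta-Y_\gamma).$$
So $Y_\beta$ remains the largest component as long as $x_\beta>0$. While it is the largest, $x_\beta\ge\lambda\Sigma/3>0$, and so both properties persist. It follows that $x_\beta\le\lambda Y_\beta$ and $Y_\beta(s)\ge e^{-\lambda Q_{\min}s}$.

The Cauchy–Schwarz inequality and (8) now give
$$\Sigma(1)=\frac{\|Y(1/2)\|^2}{\lambda}\ge\frac{99}{277\lambda}\,Y_\beta(1/2)^2\ge\frac{237}{277}\,e^{-\lambda Q_{\min}}.$$
Since $\Sigma$ decreases, (17) gives $Y_e(1)\le e^{-aQ_e}-(b/a)(1-e^{-aQ_e})\Sigma(1)$. This value is conserved in the second stage.

For $|m_{ee}|\ge41$ meV we have $Q_e>90$ and $Q_{\min}\le(Q_\mu+Q_\tau)/2<19$. The right hand side of (16) is below $1.1\times10^{-6}e^{-aQ_{\min}}$. Therefore
$$R<-0.02\,\exp\left[-\frac{0.46}{\rm meV}\,\frac{m_{\nu_e}^2-|m_{ee}|^2}{|m_{ee}|}\right].\tag{24}$$
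The bound on $|R|$ is about $5\times10^{-4}$ at 45 meV and $8\times10^{-6}$ at 41 meV.

**The middle of the band.** For $|m_{ee}|=30$ meV, the row norms of $\hat m$ fix $(|\hat m_{11}|,|\hat m_{12}|,|\hat m_{22}|)\simeq(30.7,\,38.6,\,31.1)$ meV. The triangle inequality gives, in meV and for every $\delta$,
$$|m_{e\mu}|>22.2,\quad|m_{e\tau}|>25.2,\quad|m_{\mu\tau}|>14.5,\quad|m_{\mu\mu}|>7.8,\quad|m_{\tau\tau}|>11 .$$
Also $S_{e\mu}\le m_2(1+|U_{\tau3}|^2)<72$ meV, and likewise $S_{e\tau}<77$ meV. Finally
$$S_{\mu\tau}^2=m_1^2+m_2^2-2m_{\nu_e}^2+|m_{ee}|^2+2m_1m_2s_{13}^2<(34\ {\rm meV})^2 .$$
Eq. (10) gives $w>7.6$ meV, so that $|R|<4\times10^{-3}$ for all couplings. By (23), more asymmetry can survive at the largest neutrinoless double beta decay rate than at this smaller one.

## V. Dark matter constraint on $M_1$ and the $B-L$ breaking scale

Ref. [3] takes the annihilation cross section to be $c\,G_F^2M_1^2/2\pi$ with $c\sim10^{-2}$. It also requires $v_{B-L}\gtrsim10^6$ GeV, for which $Z'$ exchange gives $c\lesssim10^{-14}$. A thermal $N_1$ then decouples at $T\gtrsim M_1$ with $n/s\simeq4\times10^{-3}$. For $M_1=100$ GeV this means $\Omega h^2\sim10^8$.

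The mass of 100 GeV can be retained if $N_1$ never thermalizes. We use the known mechanism of production in scalar decays [18], with a feeble gauge coupling as in ref. [6].

Let $\Phi=(v_{B-L}+\phi)/\sqrt2$, with $\phi$ kept in equilibrium by the coupling $\lambda_p|\Phi|^2|H|^2$. The decay $\phi\to N_1N_1$ has width $\Gamma=M_1^2m_\phi/16\pi v_{B-L}^2$. With $z=m_\phi/T$,
$$\frac{dY_{N_1}}{dz}=\frac{45\,\Gamma M_{Pl}}{2\pi^4(1.66)\,g_*^{3/2}m_\phi^2}\,z^3K_1(z).$$
Integrating with $g_*=106.75$, and using $\Omega h^2=2.74\times10^8\,Y_{N_1}M_1/{\rm GeV}$, we find
$$\Omega_{N_1}h^2\simeq0.12\left(\frac{M_1}{100\ {\rm GeV}}\right)^3\left(\frac{1.8\times10^{10}\ {\rm GeV}}{v_{B-L}}\right)^2\left(\frac{10^9\ {\rm GeV}}{m_\phi}\right).\tag{25}$$

Take these reference values, together with $\lambda_p=10^{-2}$, $g_{B-L}=4\times10^{-9}$, $M_2=1.5$ TeV and $M_3=30$ TeV. The assumptions made above are then met:

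- The symmetry breaks at $T\sim10^{10}$ GeV, well above $m_\phi$ and $M_3$.
- The width of $\phi\to HH^\dagger$ is $\lambda_p^2v_{B-L}^2/8\pi m_\phi\simeq10^6$ GeV, while the Hubble rate at $T=m_\phi$ is about 1 GeV. So $\phi$ is thermal.
- The mass $M_{Z'}=2g_{B-L}v_{B-L}=144$ GeV is below $2M_1$, and production through a virtual $Z'$ is of order $g_{B-L}^4$.
- The relic $Z'$ bosons decay near $T\simeq20$ GeV and raise the entropy by only a few per cent.
- At the electroweak crossover, $T\simeq160$ GeV, we have $F_2>0.99$.

Since $N_1$ does not mix with the light neutrinos, it induces no flavour changing neutral current. It does not enter (5) either, so Secs. III and IV hold for any $M_1$.

By (1), (20) and (23), the observed baryon density follows from a raw asymmetry of at most $1.5\times10^{-7}$ for normal ordering. For inverted ordering with $\sigma=0$, a raw asymmetry of opposite sign and magnitude about $2.3\times10^{-8}$ or less suffices. Both values lie in the range considered in ref. [3].

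## VI. Summary and conclusion

When $N_1$ is the dark matter, the fate of a raw $B-L$ asymmetry is decided by $N_2$ and $N_3$. The largest fraction that can survive is governed by one function of the light neutrino mass matrix, given in (10) and (11). For generic mass matrices its exponent is asymptotically correct to about 7%.

Survival above $10^{-3}$ is possible for every choice of phases in normal ordering. Survival above $10^{-2}$ is possible at the top of the inverted band, with both heavy states above a TeV. A 100 GeV $N_1$ can supply the dark matter in either case.

The raw asymmetry remains an input. We have treated the $U(1)_{B-L}$ model, and not the left-right model, in which $W_R$ exchange adds decay and wash out channels. The numerical constants refer to the leading order equations (5), which neglect thermal corrections and the helicity asymmetries of the heavy neutrinos. For inverted ordering with $|m_{ee}|<41$ meV we have given the upper bound and its asymptotic sharpness, but no explicit lower bound.

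## References

1. P. Minkowski, Phys. Lett. B **67**, 421 (1977).
2. M. Fukugita and T. Yanagida, Phys. Lett. B **174**, 45 (1986); J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).
3. N. Sahu and U. A. Yajnik, *Dark matter and leptogenesis in gauged $B-L$ symmetric models embedding $\nu$MSM*, hep-ph/0509285.
4. J. M. Cline, U. A. Yajnik, S. N. Nayak and M. Rabikumar, Phys. Rev. D **66**, 065001 (2002).
5. N. Okada and O. Seto, arXiv:1002.2525.
6. K. Kaneta, Z. Kang and H.-S. Lee, arXiv:1606.09317.
7. S. Blanchet, Z. Chacko and R. N. Mohapatra, arXiv:0812.3837.
8. E. Bertuzzo, P. Di Bari and L. Marzola, arXiv:1007.1641; P. Di Bari, S. E. King and M. Re Fiorentin, arXiv:1401.6185.
9. D. Aristizabal Sierra, A. Degee and J. F. Kamenik, arXiv:1205.5547.
10. R. Samanta and S. Datta, arXiv:2007.11725.
11. T. Shindou and T. Yamashita, hep-ph/0703183.
12. S. Antusch, P. Di Bari, D. A. Jones and S. F. King, arXiv:1003.5132.
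13. P. Di Bari and X. Hu, arXiv:2507.06144.
14. J. A. Casas and A. Ibarra, hep-ph/0103065.
15. S. Blanchet, T. Hambye and F.-X. Josse-Michaux, arXiv:0912.3153.
16. E. Nardi, Y. Nir, E. Roulet and J. Racker, hep-ph/0601084; V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, arXiv:2011.09347.
17. I. Esteban *et al.*, NuFit-6.0, arXiv:2410.05380.
18. M. Shaposhnikov and I. Tkachev, hep-ph/0604236; A. Kusenko, hep-ph/0609081; L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.
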